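# ROZANSKY–WITTEN INVARIANTS WITHOUT A SYMPLECTIC FORM

Claude

*Autonomous unpublished manuscript*

Rozansky and Witten [RW] used the curvature of a hyper-Kähler manifold to construct weight systems on trivalent graphs, and hence invariants of 3-manifolds. Kapranov [Ka] and Kontsevich [K2] showed that a holomorphic symplectic manifold $(X,\omega)$ is enough, and that all of graph cohomology, trivalent or not, gives characteristic classes of $X$. In Theorem 5.4 of [Ka], the weight $c_\Gamma(X)\in H^l(X,\mathcal O)$ of a trivalent graph with $l$ vertices is obtained as follows. One lowers an index of the Atiyah class by $\omega$, places the resulting cubic tensor at the vertices, and places $\omega^{-1}$ on the edges. Both $\omega$ and its inverse are used. The later versions known to us, for non-closed forms [RoW], graded manifolds [QZ] and Lie pairs [VX], also rest on a nondegenerate pairing.

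In this paper we remove nondegeneracy. We prove (Theorem 3.3.1) that **every holomorphic bivector field $\pi$ on every complex manifold** defines a weight system
$$\Gamma\longmapsto c_\Gamma(X,\pi)\in H^l(X,\mathcal O).$$
It is polynomial in $\pi$ and equals Kapranov's weight system when $\pi=\omega^{-1}$. The rank of $\pi$ may jump, and $\pi$ need not satisfy the Jacobi identity. If $\pi$ is Poisson, then **all of graph cohomology** extends, including non-trivalent graphs and graphs with legs (Theorem 3.4.1). The only exception is trees all of whose legs are inputs, and these have degree $-1$ in $\pi$. The trivalent result also holds on local complete intersections (Theorem 4.1.1). It fails for arbitrary singularities (Proposition 4.4.1).

The idea is to keep the Atiyah class in its natural form, with two inputs and one output. One must then choose an outgoing half-edge at each vertex. For a closed graph with $g$ loops, the complex of such choices has the homology of the unit sphere in $H_1(\Gamma,\mathbf R)$. For trivalent graphs it is enough that this sphere is connected. For other graphs there is an obstruction, which comes from the Euler class of the standard representation of $GL_g(\mathbf Z)$. This class vanishes rationally by a theorem of Sullivan [Su].

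Some parts of the picture have precedents. Contractions of Chern classes with powers of $\pi$ obviously make sense for any $\pi$, but they do not give all Rozansky–Witten invariants [Sa]. Hinich and Vaintrob [HV] showed that a Lie algebra with a possibly degenerate invariant tensor evaluates the trivalent diagrams in which each component has an output leg. This covers knots, but not the closed graphs needed for 3-manifolds. Directing the edges of graphs was shown to exchange the even and odd graph complexes by Willwacher [W] and Živković [Z]; see also [M], [AWZ]. The legless case of our combinatorial Theorem 2.1.1 is closely related to their results. We give an independent proof, which allows legs and identifies the comparison map with restriction to symplectic structures.

Two questions remain open. We do not know whether the Jacobi identity is necessary for the non-trivalent classes. Nor do we treat symplectic singularities that are not local complete intersections.

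In §1 we describe the graph complexes governing symplectic and Poisson structures, and in §2 we compare them. The characteristic classes are constructed in §3. Singular varieties are the subject of §4.

## §1. Two graph complexes.

**(1.1) Graphs.** We work over $\mathbf C$. Fix $g,m,n\geq 0$ such that
$$N:=2g-2+m+n>0.$$
Unless stated otherwise, a *graph* is connected, has first Betti number $g$, and has all valencies $\geq 3$. It has $m$ numbered input legs and $n$ numbered output legs. Loops and multiple edges are allowed. Legs are not counted as edges. A *flag* is a half-edge or a leg at a vertex.

If $\Gamma$ has $v$ vertices and $e$ edges, then $e=v+g-1$ and $v\leq N$. Equality $v=N$ holds exactly when $\Gamma$ is trivalent.

An *orientation* of $\Gamma$ is an ordering of the vertices together with a direction on each edge. Transposing two vertices or reversing one edge changes its sign. Let $\delta(\Gamma)$ be the line spanned by the orientations, placed in degree $v$. For closed trivalent graphs this is the usual sign convention for weight systems ([Ka], 5.3.2).

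**(1.2) Hamiltonian vector fields.** Let $V$ be a vector space with a constant nondegenerate bivector $p$. Let $\mathfrak h$ be the Lie algebra of formal vector fields on $V$ that preserve $p$ and have no constant or linear term. We identify $\mathfrak h$ with $\prod_{a\geq3}S^aV^*$ by
$$h\longmapsto p^{ij}\,\partial_ih\,\partial_j. \tag{1.2.1}$$
Consider the complex of invariant continuous cochains
$$\bigl(C^\bullet(\mathfrak h)\otimes \mathrm{Hom}(V^{\otimes m},V^{\otimes n})\bigr)^{Sp(V)}.$$
An oriented graph gives an element of it: put the Taylor coefficients of $h$ at the vertices, and put $p$ on the edges and output legs. For large $\dim V$, the only relations among these elements come from automorphisms of graphs ([K1]; [Ka], 5.11.5). We obtain the graph complex
$$\mathcal F=\mathcal F(g;m,n)=\bigoplus_\Gamma\delta(\Gamma)_{\mathrm{Aut}\,\Gamma},$$
whose differential splits vertices. It is the complex $\mathcal F((g,m+n))$ of [Ka]. Its top cohomology $H^N(\mathcal F)$ is the space of oriented trivalent graphs modulo IHX.

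**(1.3) Polyvector fields.** Now let $V$ have no extra structure. Put $\mathfrak p_{a,b}=S^aV^*\otimes\Lambda^bV$, in degree $b-1$. Let $\mathfrak p$ be the product of $\mathfrak p_{0,2}$ and of all $\mathfrak p_{a,b}$ with $b\geq1$, $a+b\geq3$. Thus $\mathfrak p$ consists of the formal vector fields without constant or linear term and all formal polyvector fields of higher rank. It is a graded Lie algebra under the Schouten bracket.

The algebra $C^\bullet(\mathfrak p)$ is freely generated by the components of tautological tensors $\tau_{a,b}$, of degree $2-b$. Its differential is determined by
$$d\tau+\tfrac12[\tau,\tau]=0,\qquad \tau=\sum\tau_{a,b}. \tag{1.3.1}$$
We draw $\tau_{a,b}$ as a vertex with $a$ inputs and $b$ outputs. By invariant theory, directed graphs made of such vertices span
$$\bigl(C^\bullet(\mathfrak p)\otimes \mathrm{Hom}(V^{\otimes m},V^{\otimes n})\bigr)^{GL(V)}.$$
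Directed cycles are allowed. For large $\dim V$ the only relations are again those given by automorphisms. Let $\mathcal D=\mathcal D(g;m,n)$ be the resulting finite-dimensional complex of connected directed graphs with first Betti number $g$. It maps to the invariant cochains for every $V$.

**(1.4) The underlying graph.** The bivalent vertices $\tau_{0,2}$ have no inputs, so no two of them are adjacent. Erasing them leaves a graph $\Gamma$ in the sense of (1.1). The directed graph is recovered from the set $o$ of outgoing flags of $\Gamma$. Indeed, there is a vertex $\tau_{0,2}$ on each edge or output leg that has no flag in $o$.

Call a set of flags $o$ *admissible* if it contains no input leg and at most one flag of each edge. Call a vertex a *sink* if none of its flags lies in $o$. Directed graphs are then the pairs $(\Gamma,o)$ with $o$ admissible and without sinks. Such a pair has degree $2v-|o|$, and the sum of $b-1$ over all its vertices, bivalent ones included, is $g+n-1$. We write
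$$\mathcal D=\bigoplus_\Gamma K(\Gamma)_{\mathrm{Aut}\,\Gamma},$$
where $K(\Gamma)$ has one basis vector, up to sign, for each admissible $o$ without sinks.

The differential is $d=d_0+d_1$. The part $d_1$ splits a vertex of $\Gamma$ and directs the new edge, keeping the status of the old flags. The part $d_0$ comes from the bracket with $\tau_{0,2}$ and removes one flag from $o$. In both cases terms with a sink are omitted.

The bracket with a constant bivector is a derivation of the algebra of polyvector fields, given by $x^i\mapsto\pm\tau_{0,2}^{ij}\partial_j$ and $\partial_j\mapsto0$. Hence $d_0$ acts on one flag at a time, with the Koszul sign rule.

**(1.5) The comparison map.** For $V$ as in (1.2), substitute the tautological cochains of $\mathfrak h$ for the $\tau_{a,1}$, substitute $p$ for $\tau_{0,2}$, and set all other $\tau_{a,b}$ equal to zero. This substitution satisfies (1.3.1), because $\mathfrak h$ preserves $p$. It therefore gives a morphism of complexes
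$$\rho:\mathcal D\longrightarrow\mathcal F.$$
If $|o|=v$, we call $o$ a *choice*; it has exactly one flag at each vertex. By (1.2.1), $\rho(\Gamma,o)=\pm\Gamma$ when $o$ is a choice, and $\rho(\Gamma,o)=0$ otherwise.

The identities $d^2=0$ and $\rho d=d\rho$ follow by the Leibniz rule from the same identities for a single vertex with labelled flags. So they hold before automorphisms are divided out. They also hold for graphs with any additional marking that is inherited when a vertex is replaced by a tree. In particular, $\rho$ gives a morphism of complexes $(K(\Gamma),d_0)\to\delta(\Gamma)$.

## §2. Comparison of the two complexes.

**(2.1) The comparison theorem.**

**(2.1.1) Theorem.** *(a) If $n\geq1$, then $\rho$ is a quasi-isomorphism.*

*(b) If $n=0$ and $g\geq2$, there is a subcomplex $\mathcal E\subset\mathcal D$, concentrated in degrees $\leq N-g+1$, such that the sequence*
$$0\to H^l(\mathcal E)\to H^l(\mathcal D)\xrightarrow{\ \rho\ }H^l(\mathcal F)\to0$$
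*is exact for every $l$.*

*(c) If $n=0$ and $g=1$, then $\rho$ has a section which is a morphism of complexes.*

The proof occupies (2.2)–(2.5).

**(2.2) The complex of one graph.** We grade $K(\Gamma)$ by the *size* $|o|$, so that $d_0$ lowers the grading by one.

**(2.2.1) Lemma.** *Suppose $n\geq1$ or $g\geq2$. The homology of $K(\Gamma)$ in size $v$ is a line, which $\rho$ maps isomorphically onto $\delta(\Gamma)$. If $n\geq1$, there is no other homology. If $n=0$, the only other homology is a line $\epsilon(\Gamma)\subset K(\Gamma)$ in the top size $e$.*

*Proof:* For a set $A$ of vertices, let $L_A$ be spanned by all admissible $o$ having no flag at a vertex of $A$. Sinks are allowed here. Put $L=L_\emptyset$. The alternating sums of the inclusions give an exact sequence of complexes
$$0\to L_{\mathrm{Vert}(\Gamma)}\to\cdots\to\bigoplus_{|A|=2}L_A\to\bigoplus_{|A|=1}L_A\to L\to K(\Gamma)\to0. \tag{2.2.2}$$
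Exactness is checked for each $o$ separately. If $o$ has sinks, its contribution is the augmented chain complex of the simplex on the set of sinks. If it has none, it contributes only to the last two terms.

By (1.4), $L_A$ is a tensor product of two-term complexes $\mathbf C^j\to\mathbf C$, one for each edge and each output leg. Here $j$ is the number of flags of that edge or leg at vertices outside $A$, and each basis vector maps to $\pm1$. There are three cases:

- for $j=0$, the homology is a line in size 0;
- for $j=1$, the complex is acyclic;
- for $j=2$, the homology is a line in size 1.

If $A$ is nonempty and proper, connectedness gives an edge with $j=1$, so $L_A$ is acyclic. If $A$ is the set of all vertices, then $L_A=\mathbf C$, and through (2.2.2) it contributes a line in size $v$. Finally, $L$ is acyclic if $n\geq1$. If $n=0$, its homology is a line in size $e$, spanned by the product over all edges of the differences of their two flags, suitably signed. A cancellation between the two surviving lines would require $e=v-1$, which is excluded.

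The smallest size occurring in $K(\Gamma)$ is $v$. The homology in that size is nonzero, so choices exist, and $\rho$ is nonzero on each of them. Thus $\rho$ is an isomorphism on that homology. ∎

**(2.3) Parts (a) and (c), and the complex $\mathcal E$.** Filter $\mathcal D$ and $\mathcal F$ by $v$. The associated graded differentials are $d_0$ and $0$. Taking coinvariants of a finite group is exact, so Lemma 2.2.1 proves (a).

In case (c) we have $e=v$. There are exactly two admissible sets without sinks: direct the unique cycle either way, and direct all other edges towards it. Normalize both so that $\rho(\Gamma,o)=\Gamma$, and send $\Gamma$ to their average. For every splitting $\Gamma'$ of $\Gamma$, restriction to the old flags is a bijection between the two choices for $\Gamma'$ and the two for $\Gamma$. Together with $\rho d=d\rho$, this shows that the average commutes with the differentials.

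From now until the end of (2.5), let $n=0$ and $g\geq2$. Put
$$\mathcal E=\bigoplus_\Gamma\epsilon(\Gamma)_{\mathrm{Aut}\,\Gamma}.$$
This is the kernel of $d_0$ on the span of the directed graphs without bivalent vertices. It is a subcomplex, since $d_1$ preserves that span and anticommutes with $d_0$. The line $\epsilon(\Gamma)$ has degree $2v-e=v-g+1$, and $\rho$ vanishes on it. By Lemma 2.2.1,
$$\rho:\mathcal D/\mathcal E\to\mathcal F\quad\text{is a quasi-isomorphism.} \tag{2.3.1}$$
To prove (b), it remains to show that $H^\bullet(\mathcal E)\to H^\bullet(\mathcal D)$ is injective.

**(2.4) The sphere of cycles.** Regard $z\in H_1(\Gamma,\mathbf R)$ as a function on flags. It vanishes on legs, takes opposite values on the two flags of an edge, and sums to zero at each vertex. Put $o_z=\{f: z(f)>0\}$. For $o$ admissible and without sinks, define
$$P(o)=\{z\neq0:\ o_z\subset o\}/\mathbf R_{>0}.$$
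This is the link of a closed convex cone. The cone contains no line, because $o$ has at most one flag of each edge. It is nonzero, because following outgoing flags leads to a directed cycle. Hence $P(o)$ is compact and contractible.

If $(\Gamma',o')$ occurs in $d(\Gamma,o)$, then under the identification $H_1(\Gamma')=H_1(\Gamma)$ we have
$$P(o')\subset P(o). \tag{2.4.1}$$
For $d_0$ this is clear. For $d_1$ it holds because the old flags keep both their status and their values of $z$.

For $z\neq0$, let $K_z(\Gamma)$ be the quotient complex of $K(\Gamma)$ spanned by the sets $o\supset o_z$.

**(2.4.2) Lemma.** *The map $\epsilon(\Gamma)\to K_z(\Gamma)$ is a quasi-isomorphism.*

*Proof:* Every vertex incident to the support of $z$ has a flag in $o_z$. So sinks can occur only in the set $W$ of the other vertices, and $W$ is a proper subset of the vertex set.

Form the resolution (2.2.2) using only sets $o\supset o_z$ and subsets $A\subset W$. Its terms are now tensor products over the edges outside the support of $z$. If $A\neq\emptyset$, some edge has exactly one end in $A$. That edge is outside the support, so the term is acyclic. The term with $A=\emptyset$ has one-dimensional homology, in the top size $e$. It is spanned by the image of the generator of $\epsilon(\Gamma)$ described in (2.2). ∎

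**(2.5) The Euler class.** Let $G=GL_g(\mathbf Z)$, acting on the sphere $\Sigma=(\mathbf R^g\setminus0)/\mathbf R_{>0}$. Define $\widetilde{\mathcal E}\subset\widetilde{\mathcal D}$ in the same way as $\mathcal E\subset\mathcal D$, but using graphs with a marking $\mu:\mathbf Z^g\simeq H_1(\Gamma,\mathbf Z)$. By (1.5) these are bounded complexes of $G$-modules. Their terms are sums of modules induced from finite subgroups, and so are projective over $\mathbf C[G]$. Their coinvariants are $\mathcal E$ and $\mathcal D$.

A marking identifies $P(o)$ with a subset of $\Sigma$. In the complex $\widetilde{\mathcal D}$, replace the line spanned by each $(\Gamma,\mu,o)$ by the corresponding constant sheaf on the closed subset $P(o)$, extended by zero to $\Sigma$. By (2.4.1), the result is a $G$-equivariant complex of sheaves $\mathcal S$, which is a quotient of the constant complex $\widetilde{\mathcal D}\otimes\mathbf C_\Sigma$.

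Each $P(o)$ is contractible, and cohomology on a compact Hausdorff space commutes with direct sums. Therefore
$$\widetilde{\mathcal D}\longrightarrow R\Gamma(\Sigma,\mathcal S)$$
is a quasi-isomorphism.

Next consider the composite
$$\widetilde{\mathcal E}\otimes\mathbf C_\Sigma\to\widetilde{\mathcal D}\otimes\mathbf C_\Sigma\to\mathcal S.$$
Take its stalk at a point $z$ and filter by $v$. The graded pieces are the maps of Lemma 2.4.2, after taking coinvariants under the automorphisms of the marked graph. So this composite is a quasi-isomorphism of complexes of sheaves.

In the derived category of $G$-modules we thus have
$$\widetilde{\mathcal D}\simeq\widetilde{\mathcal E}\otimes R\Gamma(\Sigma,\mathbf C).$$
Under this isomorphism, the inclusion of $\widetilde{\mathcal E}$ is $1\otimes u$, where $u:\mathbf C\to R\Gamma(\Sigma,\mathbf C)$ is the unit.

The cone of $u$ is $\det[1-g]$. The obstruction to a left inverse of $u$ lies in $H^g(G,\det)$. It is the transgression class of the sphere bundle $\Sigma\times_GEG\to BG$, that is, its Euler class. We now use the following result.

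**(2.5.1) Theorem** [Su]. *The Euler class of the standard representation vanishes in $H^g(SL_g(\mathbf Z),\mathbf R)$.*

With complex coefficients, restriction to a subgroup of index two is injective on cohomology. Hence $u$ has a left inverse, and so does $\widetilde{\mathcal E}\to\widetilde{\mathcal D}$. Apply the derived functor of coinvariants. By projectivity, we get a left inverse of $H^\bullet(\mathcal E)\to H^\bullet(\mathcal D)$. Together with (2.3.1), this proves Theorem 2.1.1. ∎

**(2.6) The top degree.** Write $\xi=\tau_{2,1}$ and $p=\tau_{0,2}$. The space $\mathcal D^N$ is spanned by trivalent graphs with a choice, that is, by contractions of copies of $\xi$ and $p$. A graph in $\mathcal D^{N-1}$ has exactly one vertex of another type, either $\tau_{3,1}$ or $\tau_{1,2}$. By (1.3.1), the differentials of these two generators are nonzero multiples of $[\xi,\xi]$ and $[\xi,p]$. Also $\mathcal E^N=0$. We conclude:

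**(2.6.1) Corollary.** *Suppose $n\geq1$ or $g\geq2$. Take the space of connected contractions of $\xi$ and $p$ of type $(g;m,n)$, modulo all insertions of the relations*
$$[\xi,\xi]=0,\qquad[\xi,p]=0. \tag{2.6.2}$$
*The map $\rho$ identifies it with the space of oriented trivalent graphs modulo IHX.*

Note that no graph in $\mathcal D^{N-1}$ or $\mathcal D^N$ has a vertex with three or more outputs.

## §3. Characteristic classes of bivector fields.

**(3.1) Taylor expansions.** Let $X$ be a complex manifold with holomorphic tangent bundle $T$, and let $\pi\in H^0(X,\Lambda^2T)$. We use the standard formal geometry of [Ka], §4.

A *formal exponential map* at $x$ is a formal map $\phi_x:T_xX\to X$ with $\phi_x(0)=x$ and $d_0\phi_x=\mathrm{Id}$. These maps form a tower of affine bundles over $X$. We can therefore choose $\phi_x$ depending smoothly on $x$. For a local holomorphic tensor field $s$, put $\hat s(x)=\phi_x^*s$.

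In local coordinates, write $\phi_x(y)=x+\psi_x(y)$. Then $\hat s(x)=\psi_x^*\bigl(s(x+\cdot)\bigr)$, and $s(x+\cdot)$ is holomorphic in $x$. The operator $\psi^*\circ\bar\partial\circ(\psi^*)^{-1}$ has square zero and kills every $\hat s$. It has the form $\bar\partial+L_R$, where
$$R=\sum_{a\geq2}R_a,\qquad R_a\in\Omega^{0,1}(X,S^aT^*\otimes T).$$
The form $R$ is globally defined, since it is determined by the equations $(\bar\partial+L_R)\hat f=0$ for local holomorphic functions $f$. We obtain
$$\bar\partial R+\tfrac12[R,R]=0,\qquad\bar\partial\hat\pi+[R,\hat\pi]=0. \tag{3.1.1}$$
If $\pi$ is Poisson, we also have
$$[\hat\pi,\hat\pi]=0. \tag{3.1.2}$$

The form $R_2$ represents the Atiyah class $\alpha\in H^1(X,S^2T^*\otimes T)$; see [Ka], 1.3.2 and 4.2.2. We use this to fix the normalization of $\alpha$. The constant term of $\hat\pi$ is $\pi$.

**(3.2) The characteristic map.** Substitute the Taylor coefficients of $R$ for the $\tau_{a,1}$, those of $\hat\pi$ for the $\tau_{a,2}$, and zero for the other generators. Contraction along graphs gives a map
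$$\chi:\mathcal D\longrightarrow\Omega^{0,\bullet}\bigl(X,\mathrm{Hom}(T^{\otimes m},T^{\otimes n})\bigr).$$
By (1.4), it is homogeneous of degree $g+n-1$ in $\pi$. Let $\mathcal D'\subset\mathcal D$ be the subcomplex of graphs whose vertices have at most two outputs.

**(3.2.1) Proposition.** *(a) For any $\pi$, the map $\chi$ is a morphism of complexes on $\mathcal D'$. For Poisson $\pi$, it is a morphism of complexes on $\mathcal D$.*

*(b) The induced maps in cohomology do not depend on $\phi$.*

*(c) If $\pi$ is inverse to a holomorphic symplectic form, then in cohomology $\chi$ is the composite of $\rho$ with the Kapranov–Kontsevich characteristic map.*

*Proof:* (a) The vector and bivector components of (1.3.1) become (3.1.1). The trivector component becomes (3.1.2). The remaining components are trivially satisfied.

(b) Any two choices of $\phi$ are joined by a path $\phi\circ\exp(tw)$, $0\leq t\leq1$, where $w$ is a smooth section of $\prod_{a\geq2}S^aT^*\otimes T$. Repeat (3.1) on $X\times[0,1]$, with $\bar\partial+d_t$ in place of $\bar\partial$. Integration over $[0,1]$ gives a chain homotopy between the two maps.

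(c) By the formal Darboux theorem, the symplectic exponential maps also form a tower of affine bundles. Choose $\phi$ among them. Then $\hat\pi$ is constant on each $T_xX$, and $R$ takes values in Hamiltonian vector fields. So our substitution factors through that of (1.5). The remaining map, defined on $\mathcal F$, is the Dolbeault form of the map in [Ka], Theorem 5.10.3. ∎

**(3.3) The weight system of a bivector.** Let $\Gamma$ be an oriented trivalent graph without legs, with $l$ vertices, not necessarily connected. Take any choice $o$ on $\Gamma$, that is, one flag at each vertex with no two on the same edge. Such a choice exists by Lemma 2.2.1.

Put $\alpha$ at each vertex, with its output on the chosen flag. Put $\pi$ on each of the $l/2$ edges containing no chosen flag, with its first index at the tail. Multiply the classes in the order of the vertices and contract. Finally, multiply by $(-1)^r$, where $r$ is the number of chosen flags lying at the heads of their edges. Denote the result by
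$$c_\Gamma(X,\pi)\in H^l(X,\mathcal O).$$

**(3.3.1) Theorem.** *Let $\pi$ be any holomorphic bivector field on a complex manifold $X$.*

*(a) The class $c_\Gamma(X,\pi)$ does not depend on the choice $o$.*

*(b) These classes change sign with the orientation, satisfy the IHX relation, and are multiplicative under disjoint union. They therefore form a weight system. Applied to the universal invariant of [LMO], it gives invariants of 3-manifolds with values in $H^\bullet(X,\mathcal O)$.*

*(c) If $\pi=\omega^{-1}$ for a holomorphic symplectic form $\omega$, this is the weight system of [Ka], Theorem 5.4.*

*More generally, if $n\geq1$ or $g\geq2$, there is a canonical map*
$$H^N(\mathcal F(g;m,n))\longrightarrow H^N\bigl(X,\mathrm{Hom}(T^{\otimes m},T^{\otimes n})\bigr)$$
*extending the symplectic one.*

*Proof:* By (2.6), we have $H^N(\mathcal D')=H^N(\mathcal D)$, and $\rho$ maps this space isomorphically onto $H^N(\mathcal F)$. The required map is $\chi\circ\rho^{-1}$. It extends the symplectic one by Proposition 3.2.1(c).

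Now let $\Gamma$ be closed and connected, so that $g\geq2$. By (1.2.1), a chosen flag at a tail contributes the sign $+1$ to $\rho(\Gamma,o)$, and one at a head contributes $-1$. Hence $\rho\bigl((-1)^r(\Gamma,o)\bigr)=\Gamma$, and $c_\Gamma=\chi\rho^{-1}(\Gamma)$. This proves (a), (c) and the relations in (b) for connected graphs. For a disconnected graph, the definition gives the product of the classes of the components, and these have even degrees. ∎

By Corollary 2.6.1, $c_\Gamma$ is the only contraction formula in $\alpha$ and $\pi$, modulo (2.6.2), that reduces to the graph $\Gamma$ in the symplectic case. For the theta graph $\Theta$, it is a nonzero universal multiple of the contraction of $\pi$ with $ch_2(T)$.

**(3.4) All graph cohomology.**

**(3.4.1) Theorem.** *Suppose $(g,n)\neq(0,0)$. To each $\gamma\in H^l(\mathcal F(g;m,n))$ and each holomorphic Poisson manifold $(X,\pi)$ one can associate a class*
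$$c_\gamma(X,\pi)\in H^l\bigl(X,\mathrm{Hom}(T^{\otimes m},T^{\otimes n})\bigr)$$
*with the following properties.*

*(a) It is linear in $\gamma$, homogeneous of degree $g+n-1$ in $\pi$, and compatible with local isomorphisms of Poisson manifolds.*

*(b) It is represented by a universal polynomial in finitely many Taylor coefficients of $R$ and $\hat\pi$. This polynomial comes from a cocycle in $\mathcal D$ and is independent of $\dim X$.*

*(c) On symplectic manifolds it is the Kapranov–Kontsevich class of $\gamma$.*

*If $n\geq1$, or if $g\geq2$ and $l\geq g+m$, the cocycle lifting $\gamma$ is unique up to a coboundary.*

*Proof:* By Theorem 2.1.1, the map $\rho:H^l(\mathcal D)\to H^l(\mathcal F)$ is surjective. Fix a linear section $\sigma$ and put $c_\gamma=\chi(\sigma\gamma)$. Properties (a)–(c) follow from (3.2). For uniqueness, $\rho$ is injective in cohomology when $n\geq1$. When $n=0$ and $g\geq2$, its kernel is $H^l(\mathcal E)$, which vanishes for $l>N-g+1=g+m-1$. ∎

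Classes of disconnected graphs are defined by multiplication.

The excluded case is a real exception. For $g=n=0$, the symplectic classes have degree $-1$ in $\pi$. Unless they vanish, they have a pole at $t=0$ in the family $t\pi$. An example is the cubic tensor $\omega(\alpha(\cdot,\cdot),\cdot)$ on a K3 surface.

**(3.5) A consequence for symplectic manifolds.**

**(3.5.1) Corollary.** *Let a holomorphic symplectic manifold $U$ be an open Poisson submanifold of a Poisson manifold $X$. Then every Kapranov–Kontsevich class of $U$ with $(g,n)\neq(0,0)$ extends to $X$. In particular, if $H^l(X,\mathcal O)=0$, all classes of closed graphs in $H^l(U,\mathcal O)$ vanish.*

This is immediate from Theorem 3.4.1. For example, let $C$ be an anticanonical curve on a smooth projective rational surface $Y$. The Hilbert scheme $Y^{[d]}$ is Poisson [Bo] and rational. Thus all closed graph classes of positive degree vanish on the symplectic manifold $(Y\setminus C)^{[d]}$.

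## §4. Singular varieties.

**(4.1) Local complete intersections.** Let $X$ be a local complete intersection (lci) scheme of finite type over $\mathbf C$. Its cotangent complex $\mathbb L$ is perfect. Let $\mathbb T$ be the dual complex. We use two known facts.

1. Every perfect complex $E$ has an Atiyah class $\mathbb T\otimes E\to E[1]$. It is natural in $E$ and satisfies the Leibniz rule for tensor products [I].
2. The Atiyah class $\alpha$ of $\mathbb T$ makes $\mathbb T[-1]$ a Lie algebra in the derived category [H].

A *bivector* on $X$ is a skew biderivation of $\mathcal O_X$. Composing it with $\mathbb L\to\Omega^1_X$ in both arguments gives a skew morphism $\pi:\mathcal O_X\to\mathbb T\otimes\mathbb T$. Perfect complexes are dualizable, so all the contractions in (3.3) make sense, including the traces around directed cycles.

**(4.1.1) Theorem.** *For any bivector on an lci scheme $X$, the construction of (3.3) gives a weight system $c_\Gamma(X,\pi)\in H^l(X,\mathcal O)$ independent of the choices. It is compatible with restriction to open subsets, and on the smooth locus it agrees with that of Theorem 3.3.1.*

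*Proof:* By the second fact, $\alpha$ is symmetric and $[\alpha,\alpha]=0$. Apply the first fact to the morphism $\pi$. Since the Atiyah class of $\mathcal O_X$ is zero, we get $[\alpha,\pi]=0$. These are the relations (2.6.2), so Corollary 2.6.1 applies. The last assertions hold by construction. ∎

**(4.2) Numerical invariants.** Let $X$ be a normal projective lci variety of dimension $2d$. Suppose its Poisson structure is inverse to a symplectic form $\omega$ on the smooth locus. Then $\omega^d$ generates the dualizing line bundle. For $\Gamma$ with $2d$ vertices, put
$$b_\Gamma(X)=\mathrm{Tr}\bigl(c_\Gamma(X,\pi)\,\omega^d\bigr),$$
where $\mathrm{Tr}$ is the trace of Serre duality. For smooth $X$ this is the Rozansky–Witten number, up to a constant depending only on $d$.

**(4.2.1) Proposition.** *Let $f:\mathcal X\to B$ be a flat projective family over a smooth connected curve, with an $\mathcal O_B$-linear Poisson bracket. Suppose that all fibers $X_t$ are as above and that the general fiber is an irreducible symplectic manifold. Then $b_\Gamma(X_t)$ does not depend on $t$.*

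*Proof:* Fix a choice $o$ and perform (3.3) with $\mathbb L_{\mathcal X/B}$ and its relative Atiyah class. These commute with base change. So we get a class in $H^{2d}(\mathcal X,\mathcal O)$ restricting to $c_\Gamma(X_t)$ on each fiber.

The scheme $\mathcal X$ is Cohen–Macaulay, and $f$ is smooth outside codimension two. Hence $\omega^d$ extends to a generator of the relative dualizing line bundle. The relative trace also commutes with base change, so $b_\Gamma(X_t)$ is a regular function of $t$. It is constant on the dense set of smooth fibers, by the deformation invariance of Rozansky–Witten numbers ([K2], §7; [Sa]). ∎

**(4.3) Example: the symmetric square of a K3 surface.** Let $S$ be a projective K3 surface with bivector $\pi_S\neq0$. Put $\theta=c_\Theta(S,\pi_S)$. This class is nonzero because $c_2(S)=24$.

The symmetric square $X=S^{(2)}$ has transversal $A_1$ singularities along the diagonal $\Delta\simeq S$, so it is lci. The diagonal is a Poisson subvariety, with bivector $\pi_\Delta=\frac12\pi_S$.

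The restriction $\mathbb L|_\Delta$ has two cohomology sheaves. In degree $0$ it has an extension of $\Omega^1_S$ by $S^2\Omega^1_S$. In degree $-1$ it has the line bundle of the quadratic relation,
$$\ker(S^2S^2\Omega^1_S\to S^4\Omega^1_S)\simeq K_S^{2}\simeq\mathcal O_S.$$
Since $ch_2(S^2\Omega^1_S)=4\,ch_2(\Omega^1_S)$, we get $ch_2(\mathbb L|_\Delta)=5\,ch_2(\Omega^1_S)$. The class $c_\Theta$ is a universal multiple of the contraction of $\pi$ with $ch_2$, and $\pi|_\Delta$ factors through $\pi_\Delta$. Therefore
$$c_\Theta(X,\pi)|_\Delta=5\,c_\Theta(\Delta,\pi_\Delta)=\tfrac52\,\theta. \tag{4.3.1}$$
So the restriction of our class to a symplectic leaf need not be the class of that leaf. It also detects the transversal geometry.

This computation can be checked against a known value. The space $H^2(X,\mathcal O)$ is spanned by the class whose pullback to $S\times S$ is $\theta_1+\theta_2$. That class restricts to $2\theta$ on $\Delta$. Hence $c_\Theta(X)$ pulls back to $\frac54(\theta_1+\theta_2)$. In the normalization of [Sa], we have $b_\Theta(S)=48$ and $b_{\Theta^2}(S\times S)=2\cdot48^2$. It follows that
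$$b_{\Theta^2}(S^{(2)})=\tfrac12\cdot\bigl(\tfrac54\bigr)^2\cdot2\cdot48^2=3600.$$
This is the value found in [Sa] for the Hilbert scheme $S^{[2]}$.

**(4.4) Arbitrary singularities.** The hypothesis on singularities in Theorem 4.1.1 cannot simply be dropped.

**(4.4.1) Proposition.** *There is a reduced quasi-projective Poisson scheme $Z$ such that the class $c_\Theta$ of its lci locus does not extend to a class in $H^2(Z,\mathcal O)$.*

*Proof:* Give $\mathbf A^1\times\mathbf A^3$ the zero bracket. Inside $S^{(2)}\times\mathbf A^1\times\mathbf A^3$, let $Z=Z_1\cup Z_2$, where
$$Z_1=S^{(2)}\times\mathbf A^1\times0,\qquad Z_2=\Delta\times0\times\mathbf A^3.$$
Both $Z_i$ are lci Poisson subvarieties of dimension 5. They meet along $\Delta=\Delta\times0\times0$, and $Z\setminus\Delta$ is lci.

Each $Z_i$ is Cohen–Macaulay and $\Delta$ has codimension 3 in it. Hence the restriction map $H^2(Z_i,\mathcal O)\to H^2(Z_i\setminus\Delta,\mathcal O)$ is injective. An extension $c\in H^2(Z,\mathcal O)$ would therefore restrict to $c_\Theta(Z_i)$ on each $Z_i$.

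Each $c_\Theta(Z_i)$ is pulled back from the first factor. By (4.3.1), the restriction $c|_\Delta$ would equal $\frac52\theta$ when computed through $Z_1$, and $\frac12\theta$ when computed through $Z_2$. This is impossible, since $\theta\neq0$. ∎
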